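\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{prop}{\bf Proposition}
\newtheorem{lem}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{dfn}{\bf Definition}
\newtheorem{cor}{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\trho}{\tilde{\rho}}

\title{Lie brackets on affine bundles without the Leibniz rule,
and their extension to the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie algebroid structure on an affine bundle $E$ is known to extend to the
bidual of $E$. We drop the anchor of $E$ and its Leibniz rule, and ask only
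that the sections of $E$ act by derivations on the Lie algebra of sections of
the model Lie algebroid $V$. If the anchor of $V$ has no zeros, an affine
anchor and a canonical extension still exist, and the Leibniz rule holds up to
a central term. If the anchor is non-zero on a dense set, we give a necessary
and sufficient condition for this extension to exist, and an example which has
no local extension of any order. For arbitrary $V$, we determine when the
Leibniz rule follows from locality.
\end{abstract}

\section{Introduction}

Lie algebroid structures on affine bundles were introduced as a setting for
time-dependent Lagrangian mechanics \cite{SMM}. Their theory rests on a theorem
of Mart\'{\i}nez, Mestdag and Sarlet \cite[Theorem~2]{MMS}, found
independently by Grabowska, Grabowski and Urba\'nski \cite{GGU}. It says that
such a structure on $E\to M$ is the restriction of a unique ordinary Lie
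algebroid structure on the bidual $\tE$, also called the vector hull. The
hypothesis has three ingredients: a Lie algebroid structure on the model vector
bundle $V$, an action $\sigma\mapsto D_\sigma$ of the sections of $E$ by
derivations of the Lie algebra $\Sec(V)$, and an affine anchor
$\rho\colon E\to TM$ such that
\begin{equation}\label{leib}
D_\sigma(f\eta)=fD_\sigma\eta+\rho(\sigma)(f)\,\eta .
\end{equation}
The purpose of this paper is to find out what becomes of the theorem when the
third ingredient is removed.

Some redundancy in the axioms is well known. Grabowski \cite{GraQD} showed
that, in rank at least two, a Lie bracket which obeys a rule of the form
(\ref{leib}) automatically has a tensorial anchor; the rule itself is still
assumed there. The theory of Lie affgebras (see for example \cite{ABR})
enlarges the notion of a bracket on an affine space in a different, purely
algebraic direction.

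Without (\ref{leib}), one has to deal with arbitrary derivations of $\Sec(V)$.
These are known for several particular algebroids. Takens \cite{Takens} treated
tangent bundles, Kanie \cite{Kanie} foliations, and Lecomte \cite{Lec} locally
trivial bundles of Lie algebras. For $V=TM\times\R$, Grabowski and Poncin
\cite{GP} found an extra derivation, given by the divergence. A similar term
occurs in the isomorphisms between the Lie algebras of reductive Atiyah
algebroids, described by Grabowski, Kotov and Poncin \cite{GKP}; see \cite{GG}
for earlier results on isomorphisms. Since the divergence violates
(\ref{leib}), an extension to $\tE$ cannot always be a Lie algebroid. The
natural thing to look for is a local Lie algebra in the sense of Kirillov
\cite{Kir}, on which $\Sec(V)$ continues to act by the Leibniz rule.

We show that such an extension always exists, and is unique, when the anchor of
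$V$ has no zeros. No locality or continuity of $D_\sigma$ is needed. The
bracket is that of \cite{MMS,GGU} plus one new term, which involves a central
section $z$ of $V$. When the anchor is only non-zero on a dense set, $z$ may
have poles. Our main result, Theorem~\ref{main}, says that the extension then
exists precisely when $D_\sigma$ is local and $\rho(\sigma)\otimes z$ is smooth.
One might hope to avoid the last condition by allowing brackets of higher order
on $\tE$, with no Leibniz rule at all. We prove that this hope fails, already
for an anchor with a single zero on the real line.

Section~2 contains the definitions. The affine anchor and the central section
are constructed in Section~3, the extension in Section~4, and the
counterexample in Section~5. In Section~6 we make no assumption on the anchor,
and characterise the Lie algebroids $V$ for which (\ref{leib}) is a consequence
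of locality. Examples are collected in Section~7.

\section{Lie algebra structures over a Lie algebroid}

Let $M$ be a smooth, Hausdorff, second countable manifold of positive
dimension, and let $E\to M$ be an affine bundle modelled on a vector bundle $V$
of rank $r\geq1$. The bidual $\tE$ is the dual of the bundle of affine
functions on the fibres of $E$. It comes with a linear map
$j\colon\tE\to M\times\R$, and we identify $V$ with $j^{-1}(0)$ and $E$ with
$j^{-1}(1)$, as in \cite{MMS}. Once a section $\sigma$ of $E$ is chosen, each
section of $\tE$ is uniquely of the form $\zeta=f\sigma+\eta$, with
$f=j(\zeta)$ and $\eta\in\Sec(V)$.

A linear or bilinear map between spaces of sections is \emph{local} if the
support of its value lies in the support of each argument. We will use Peetre's
theorem \cite{Peetre} and its multilinear version \cite{CGD}: on every
relatively compact open set, a local map is a differential (or bidifferential)
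operator of finite order with smooth coefficients. The \emph{symbol} of a
first-order operator $D$ on $V$ is the section $S$ of $TM\otimes\End(V)$ given
by $D(f\eta)-fD\eta=S(df)\eta$. It is \emph{scalar} if $S=X\otimes\Id$ for a
vector field $X$.

Throughout, $V$ is a Lie algebroid with anchor $\br$. We abbreviate
$\br(\eta)(f)$ to $\eta(f)$, and $\langle\xi,\br(v)\rangle$ to $\xi(v)$ for a
covector $\xi$ and $v\in V$. By a \emph{derivation} we always mean an
$\R$-linear derivation of the Lie algebra $\Sec(V)$.

\begin{dfn}
A Lie algebra structure on $E$ over $V$ is a family of derivations $D_\sigma$,
$\sigma\in\Sec(E)$, such that $D_{\sigma+\eta}=D_\sigma+[\eta,\,\cdot\,]$. It is
local if the $D_\sigma$ are local. It is an affine Lie algebroid if
{\rm(\ref{leib})} holds for some affine map $\rho\colon E\to TM$.
\end{dfn}

This is a Lie algebra structure on the affine space $\Sec(E)$, in the sense of
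\cite[Definition~1]{MMS}, which induces the given bracket on $\Sec(V)$. For a
fixed $\sigma$, any derivation can serve as $D_\sigma$, and it determines the
structure.

\begin{dfn}
An extension of such a structure is a local Lie bracket on $\Sec(\tE)$ which
restricts to the given bracket on $\Sec(V)$ and satisfies
$[\sigma,\eta]=D_\sigma\eta$. The extension is compatible if
\begin{equation}\label{compat}
[\eta,f\zeta]=f[\eta,\zeta]+\eta(f)\,\zeta
\qquad\text{for all }\eta\in\Sec(V),\ \zeta\in\Sec(\tE).
\end{equation}
\end{dfn}

Two more pieces of notation will be needed. We put
$$
U=\{\,m\in M\mid\br_m\neq0\,\},
$$
and for an open set $O$ we let $Z(O)$ be the centre of $\Sec(V|_O)$. Being
central is a local property of a section. A central section $z$ has
$\br(z)=0$, because $0=[z,f\eta]=z(f)\eta$.

\section{The anchor and the central section}

We begin with the locality of derivations. The method, which is to write a
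section as a sum of brackets with controlled supports, is the classical one
(cf.\ \cite{Takens,GP}).

\begin{lem}\label{brackets}
If $\supp\eta\subset U$, then $\eta$ is a finite sum of brackets of sections
supported in any prescribed neighbourhood of $\supp\eta$. Consequently,
$\supp D\eta\subset\supp\eta$ for every derivation $D$.
\end{lem}
\begin{proof}
Take finitely many sections $e_a$ which span all fibres of $V$, and finitely
many functions $x^i$ whose differentials span all cotangent spaces. Let $s$ run
through the $e_a$ and the $e_a+e_b$, and let $f$ run through the $x^i$. The
span of the sections $s(f)s$ contains $e_a(x^i)e_a$ and
$e_a(x^i)e_b+e_b(x^i)e_a$. At a point of $U$ some $e_a(x^i)$ is non-zero, so
these sections span the fibre. Hence $\eta$ is a finite sum of terms
$g\,s(f)s$, with $\supp g\subset\supp\eta$. Such a term does not change if we
multiply $s$ by a cut-off function equal to $1$ near $\supp\eta$, and
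$$
2g\,s(f)s=[gs,fs]+[s,fgs].
$$
The last assertion follows by applying $D$ to the brackets.
\end{proof}

\begin{prop}\label{symbol}
Assume that $U=M$. For every derivation $D$ there are a unique vector field $X$
and a unique $z\in Z(M)$ such that
\begin{equation}\label{twist}
D(f\eta)=fD\eta+X(f)\,\eta+\eta(f)\,z .
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{brackets}, $D$ is locally a differential operator, of order at
most $k\geq1$ say. In local coordinates and a local frame, let
$P(\xi)\in\End(V_m)$ be its symbol of degree $k$ at a point $m$. Apply the
derivation identity to the sections $e^{\xi\cdot x}u$ and
$e^{\theta\cdot x}v$, with $u$ and $v$ constant. The terms of degree $k+1$ in
$(\xi,\theta)$ give
\begin{multline}\label{top}
P(\xi+\theta)\bigl(\theta(u)v-\xi(v)u\bigr)\\
=\theta(P(\xi)u)\,v-\xi(v)P(\xi)u+\theta(u)P(\theta)v-\xi(P(\theta)v)\,u .
\end{multline}

Suppose that $k\geq2$. Take $\theta(u)=1$, $v=u$ and $\xi=t\theta$. The
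coefficient of $t$ in (\ref{top}) is
$$
(k-1)P(\theta)u=-\theta(P(\theta)u)\,u .
$$
Applying $\theta$ gives $\theta(P(\theta)u)=0$, and so $P(\theta)u=0$. The
vectors with $\theta(u)=1$ span $V_m$ whenever $\theta\circ\br_m\neq0$, and such
$\theta$ are dense. Thus $P=0$, and it follows that $D$ has order at most one.

For $k=1$, equation (\ref{top}) becomes
\begin{equation}\label{one}
\theta(u)P(\xi)v-\xi(v)P(\theta)u=\theta(P(\xi)u)\,v-\xi(P(\theta)v)\,u .
\end{equation}
Fix $\theta_0$ and $u_0$ with $\theta_0(u_0)=1$, and define $X\in T_mM$ by
$\langle\xi,X\rangle=\theta_0(P(\xi)u_0)$. Scalar symbols satisfy (\ref{one}),
so $Q(\xi)=P(\xi)-\langle\xi,X\rangle\Id$ satisfies it too. Moreover
$\theta_0(Q(\xi)u_0)=0$. With $z=Q(\theta_0)u_0$, we obtain $\theta_0(z)=0$ and
$$
Q(\xi)v=\xi(v)z-\xi(Q(\theta_0)v)\,u_0 .
$$
Putting $\xi=\theta_0$ and applying $\theta_0$ shows that
$\theta_0(Q(\theta_0)v)=0$. Hence $Q(\theta_0)v=\theta_0(v)z$, and
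$$
Q(\xi)v=\xi(v)z-\theta_0(v)\xi(z)\,u_0 .
$$
Now (\ref{one}) for $Q$, with $\theta=\xi$, $u=u_0$ and $v=z$, reads
$\xi(z)^2u_0=-\xi(z)^2u_0$. Therefore $\br(z)=0$ and
$P(\xi)v=\langle\xi,X\rangle v+\xi(v)z$. The map $v\mapsto\xi(v)z$ has trace
$\xi(z)=0$, so $r\langle\xi,X\rangle$ is the trace of $P(\xi)$. This shows that
$X$, and then $z$, are unique and depend smoothly on $m$.

It remains to see that $z$ is central. Expanding
$D[\eta,f\kappa]=[D\eta,f\kappa]+[\eta,D(f\kappa)]$ by means of (\ref{twist}),
we find
\begin{equation}\label{rest}
\bigl(\br(D\eta)-[X,\br(\eta)]\bigr)(f)\,\kappa+\kappa(f)\,[\eta,z]=0
\end{equation}
for all $\eta,\kappa\in\Sec(V)$. As a function of $\kappa$, the second term has
trace $[\eta,z](f)=0$. Both terms must therefore vanish, and since $\br$ has no
zeros we conclude that $[\eta,z]=0$.
\end{proof}

The computation leading to (\ref{rest}) is valid for any anchor. Hence a
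derivation which satisfies (\ref{twist}) with $z$ central always has the
property
\begin{equation}\label{hom}
\br(D\eta)=[X,\br(\eta)] .
\end{equation}

\begin{thm}\label{anchor}
Let $U$ be dense, and consider a Lie algebra structure on $E$ over $V$.
\begin{enumerate}
\item If the structure is local, there are a unique affine map
$\rho\colon E\to TM$ with linear part $\br$ and a unique $z\in Z(U)$ such that,
on $U$,
\begin{equation}\label{twistE}
D_\sigma(f\eta)=fD_\sigma\eta+\rho(\sigma)(f)\,\eta+\eta(f)\,z .
\end{equation}
The tensor $\br\otimes z$ extends smoothly to $M$. The structure is an affine
Lie algebroid if and only if $z=0$.
\item The structure is automatically local if $Z(U)=0$, or if $\Sec(V)$ is
spanned by brackets. The latter is the case when $U=M$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\sigma$ and write $D=D_\sigma$. If $D$ is local, Proposition~\ref{symbol}
provides $X$ and $z$ on $U$. The expression
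$D(fg\eta)-fD(g\eta)-gD(f\eta)+fgD\eta$ vanishes on $U$, hence on $M$, so $D$
has order at most one everywhere. If $S$ is its symbol, then
$\frac1r\operatorname{tr}S$ extends $X$, and $S-X\otimes\Id$ extends
$\br\otimes z$. Put $\rho(\sigma+\eta)=X+\br(\eta)$. Since
$D_{\sigma+\eta}-D_\sigma=[\eta,\,\cdot\,]$, equation (\ref{twistE}) holds for
all sections of $E$, with the same $z$. The remaining claims in the first part
follow from the uniqueness in Proposition~\ref{symbol}.

Now let $D$ be arbitrary. By Lemma~\ref{brackets}, there is a unique local
derivation $D^U$ of $\Sec(V|_U)$ which agrees with $D$ on sections with compact
support in $U$. Put $N\eta=(D\eta)|_U-D^U(\eta|_U)$. If $\kappa$ has compact
support in $U$, then so has $[\eta,\kappa]$, and comparing the derivation
identities for $D$ and $D^U$ gives $[N\eta,\kappa]=0$. Thus $N$ takes values in
$Z(U)$, and consequently
$$
N[\eta_1,\eta_2]=[N\eta_1,\eta_2]+[\eta_1,N\eta_2]=0 .
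$$
Either hypothesis of the second part now implies $N=0$, and then $D$ is local
because $U$ is dense. The last sentence is contained in Lemma~\ref{brackets}.
\end{proof}

We call $\rho$ the anchor and $z$ the \emph{central section} of the structure.
The linear map $\tE\to TM$ which extends $\rho$ is denoted by $\trho$.

\section{Extension to the bidual}

The construction of the bracket needs no assumption on $U$. For $z=0$, the next
statement reduces to the extension theorem of \cite{MMS,GGU}.

\begin{prop}\label{exist}
Let $V$ be any Lie algebroid. Suppose that a Lie algebra structure on $E$
satisfies {\rm(\ref{twistE})} on $M$, for an affine map $\rho$ with linear part
$\br$ and some $z\in Z(M)$. For $\zeta_k=f_k\sigma+\eta_k$, put
\begin{align}\label{bracket}
[\zeta_1,\zeta_2]={}&\bigl(\trho(\zeta_1)(f_2)-\trho(\zeta_2)(f_1)\bigr)\sigma
+[\eta_1,\eta_2]+f_1D_\sigma\eta_2-f_2D_\sigma\eta_1\nonumber\\
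&+\bigl(f_1\rho(\sigma)(f_2)-f_2\rho(\sigma)(f_1)\bigr)z .
\end{align}
This is a compatible extension. It does not depend on $\sigma$, and it satisfies
\begin{equation}\label{twistbidual}
[\zeta_1,h\zeta_2]=h[\zeta_1,\zeta_2]+\trho(\zeta_1)(h)\,\zeta_2
+j(\zeta_1)\,\trho(\zeta_2)(h)\,z .
\end{equation}
\end{prop}
\begin{proof}
The bracket is local and skew-symmetric, and restricts to the given structure.
Formula (\ref{twistbidual}) follows directly from (\ref{twistE}). It contains
(\ref{compat}), and it shows that the bracket is determined by its values on
$\Sec(E)$, which do not depend on $\sigma$.

For the Jacobi identity, write $D=D_\sigma$, $X=\rho(\sigma)$, and
$w_Y(f,g)=fY(g)-gY(f)$ for a vector field $Y$. Then
$$
[\eta,f\sigma]=\eta(f)\sigma-fD\eta,\qquad
[f\sigma,g\sigma]=w_X(f,g)(\sigma+z).
$$
By (\ref{compat}), the expression
$[\eta_1,[\eta_2,\zeta]]-[\eta_2,[\eta_1,\zeta]]-[[\eta_1,\eta_2],\zeta]$ is
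$C^\infty(M)$-linear in $\zeta$. It vanishes for $\zeta\in\Sec(V)$, and also
for $\zeta=\sigma$ because $D$ is a derivation. This settles all cases with at
least two arguments in $\Sec(V)$.

Next consider $\eta$, $f\sigma$ and $g\sigma$. Put $Y=\br(\eta)$, $w=w_X(f,g)$
and $w'=w_{[X,Y]}(f,g)$. Using (\ref{hom}), we have
\begin{multline*}
[[\eta,f\sigma],g\sigma]+[f\sigma,[\eta,g\sigma]]
=\bigl(w_X(Yf,g)+w_X(f,Yg)\bigr)(\sigma+z)\\
-w'\sigma+gD(fD\eta)-fD(gD\eta).
\end{multline*}
The coefficient of $\sigma+z$ equals $Y(w)+w'$. By (\ref{twistE}) and
(\ref{hom}), the last two terms add up to $-wD\eta-w'z$. The total is
$Y(w)(\sigma+z)-wD\eta$, which is $[\eta,[f\sigma,g\sigma]]$ since $z$ is
central.

Finally, because $\br(z)=0$,
$$
[h\sigma,[f\sigma,g\sigma]]=\bigl(hX(w)-wX(h)\bigr)(\sigma+z)+hX(w)z+hw\,Dz .
$$
Here $X(w)=fX^2(g)-gX^2(f)$. The cyclic sums over $f,g,h$ of $hw$, $hX(w)$ and
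$wX(h)$ are $3\times3$ determinants with two equal rows, so they vanish.
\end{proof}

Compatibility says nothing directly about the brackets $[f\sigma,g\sigma]$.
They are nevertheless forced by the Jacobi identity.

\begin{prop}\label{unique}
If $U$ is dense, a Lie algebra structure on $E$ has at most one compatible
extension.
\end{prop}
\begin{proof}
By locality and density we may assume that $U=M$, so that (\ref{twistE}) holds.
In a compatible extension we have
$[\eta,f\sigma]=\eta(f)\sigma-fD_\sigma\eta$. Two such extensions thus agree
whenever one argument is in $\Sec(V)$, and they satisfy
\begin{equation}\label{left}
[h\eta,\zeta]=h[\eta,\zeta]-\trho(\zeta)(h)\,\eta-j(\zeta)\,\eta(h)\,z .
\end{equation}
Let $B(f,g)$ be the difference between their values on $(f\sigma,g\sigma)$. This
is a skew-symmetric bidifferential operator, and the Jacobi identities give
\begin{equation}\label{inv}
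[\eta,B(f,g)]=B(\eta(f),g)+B(f,\eta(g)).
\end{equation}

Fix $m\in M$. Choose a section $\eta$ and coordinates centred at $m$ such that
$\br(\eta)=\partial_1$ near $m$, and put $b(f,g)=B(f,g)(m)$. If $h(m)=0$, then
(\ref{inv}) for $h\eta$, together with (\ref{left}), yields
$$
b(h\,\partial_1f,g)+b(f,h\,\partial_1g)=-T_h\,b(f,g),
$$
where $T_h\in\End(\tE_m)$ is given by
$T_h\zeta=\trho(\zeta)(h)\,\eta(m)+j(\zeta)\,\partial_1h(m)\,z(m)$.

The map $T_{x^1}$ takes values in $V_m$ and restricts to a projection on $V_m$,
so it has no negative eigenvalue. If $f$ and $g$ are monomials whose product has
degree $d\geq1$ in $x^1$, the choice $h=x^1$ gives $(d+T_{x^1})b(f,g)=0$, and
hence $b(f,g)=0$. If $h\neq1$ and $g$ are monomials not containing $x^1$, the
choice $f=x^1$ gives $b(h,g)=-T_h\,b(x^1,g)=0$. By skew-symmetry, $b$ vanishes
on all pairs of monomials. Since $B$ has finite order, $b=0$.
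\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let the anchor of $V$ be non-zero on a dense set. A Lie algebra structure on $E$
over $V$ has a compatible extension to $\tE$ if and only if it is local and the
tensor $\rho(\sigma)\otimes z$ extends smoothly from $U$ to $M$, for one (and
then every) section $\sigma$ of $E$. The compatible extension is unique and is
given by {\rm(\ref{bracket})}. It is a Lie algebroid if and only if $z=0$.

Conversely, a local Lie bracket on $\Sec(\tE)$ which extends that of $\Sec(V)$,
satisfies {\rm(\ref{compat})} and maps $\Sec(E)\times\Sec(E)$ into $\Sec(V)$
arises in this way from a unique Lie algebra structure on $E$.
\end{thm}
\begin{proof}
Suppose that a compatible extension exists. Then $D_\sigma=[\sigma,\,\cdot\,]$
is local, so Theorem~\ref{anchor} applies. By Propositions~\ref{exist}
and~\ref{unique}, the extension is given by (\ref{bracket}) on $U$. In
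particular,
$$
\rho(\sigma)(g)\,z=[\sigma,g\sigma]-\rho(\sigma)(g)\,\sigma
$$
on $U$. The right-hand side is smooth on $M$ for all $g$ and $\sigma$, so
$\rho(\sigma)\otimes z$ extends smoothly.

If, on the other hand, the structure is local and $\rho(\sigma)\otimes z$
extends for one $\sigma$, then (\ref{bracket}) defines a bidifferential operator
on all of $M$. By Proposition~\ref{exist} it has the required properties on
$U$, hence on $M$. It is a Lie algebroid when $z=0$, by (\ref{twistbidual}). If
it is a Lie algebroid, then (\ref{leib}) holds and $z=0$.

For the converse statement, $D_\sigma\eta=[\sigma,\sigma+\eta]$ takes values in
$\Sec(V)$. By the Jacobi identity it defines a Lie algebra structure on $E$, of
which the given bracket is a compatible extension.
\end{proof}

\begin{cor}\label{nozeros}
If the anchor of $V$ has no zeros, every Lie algebra structure on $E$ over $V$
has a unique compatible extension. The same holds for every local structure if
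the derivative of the section $\br$ of $V^*\otimes TM$ has rank at least two at
each of its zeros.
\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{anchor} and~\ref{main}. For the
second, two components $x$ and $y$ of $\br$ form part of a coordinate system
near a given zero, so $U$ is dense. By Theorem~\ref{anchor}, $xz$ and $yz$
extend to smooth sections $u$ and $v$, and $yu=xv$. Hence $u$ vanishes on $x=0$,
and $u/x$ is a smooth extension of $z$.
\end{proof}

\section{A structure without any extension}

Theorem~\ref{main} leaves open the possibility that every local structure has
some extension, perhaps of high order and not compatible. We show that this is
not so.

Let $M=\R$, write $\partial=d/dx$, and let $V$ have a frame $(e_1,e_2)$ with
$$
\br(e_1)=x^2\partial,\qquad \br(e_2)=0,\qquad [e_1,e_2]=2x\,e_2 .
$$
Let $E$ be an affine bundle modelled on $V$, with a section $\sigma$, and put
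\begin{equation}\label{Dex}
D_\sigma(Ae_1+Be_2)=(xA'+A)\,e_1+(xB'+2B+A')\,e_2 .
\end{equation}
For $x\neq0$ it is convenient to use the frame consisting of $e_1/x^2$, which we
identify with $\partial$, and the central section $z=e_2/x^2$. The sections of
$V$ on $\R$ are then the $a\partial+bz$ with $a,b\in x^2C^\infty(\R)$, and
\begin{gather*}
[a_1\partial+b_1z,a_2\partial+b_2z]
=(a_1a_2'-a_2a_1')\,\partial+(a_1b_2'-a_2b_1')\,z,\\
D_\sigma(a\partial+bz)=[x\partial,a\partial+bz]+(a'-2a/x)\,z .
\end{gather*}
Since $a'-2a/x$ is the divergence of $a\partial$ for the density $|dx|/x^2$, the
operator $D=D_\sigma$ is a derivation. We have $\rho(\sigma)=x\partial$, and the
central section is $z$.

\begin{thm}\label{counter}
The local Lie algebra structure {\rm(\ref{Dex})} has no extension to $\tE$,
whether compatible or not.
\end{thm}
\begin{proof}
Suppose that $\{\,,\,\}$ is an extension. On $I=(0,1)$ it has finite order. We
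will compare it with the compatible extension $[\,,\,]$, which exists on $I$ by
Corollary~\ref{nozeros}.

\smallskip
\emph{Step 1: $j\{\eta,f\sigma\}=\eta(f)$ on $I$.}
The formula $\pi(\eta)f=j\{\eta,f\sigma\}$ defines a representation of
$\Sec(V|_I)$ by differential operators, with $\pi(\eta)1=0$. If $\pi=0$, then
$\{f\sigma,\,\cdot\,\}$ is a derivation of $\Sec(V|_I)$ for every $f$. Its
central section belongs to $Z(I)=\R z$. It equals $z$ on an interval where
$f=1$, and $0$ on an interval where $f=0$, which is absurd. So $\pi\neq0$.

Let $k\geq1$ be the highest order of the operators $\pi(\eta)$, and let
$p(\eta)$ be the coefficient of $\partial^k$. Then $p$ is a non-zero
differential operator, of order $l$ say. Choose $x_0\in I$ and a constant
combination $u$ of $\partial$ and $z$ such that the leading coefficient of $p$
at $x_0$ does not annihilate $u$. Put $\eta_1=(x-x_0)^lu$ and
$\eta_2=(x-x_0)^{l+1}u$. The coefficient of $\partial^{2k-1}$ in
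$[\pi(\eta_1),\pi(\eta_2)]$ is
$$
k\bigl(p(\eta_1)p(\eta_2)'-p(\eta_2)p(\eta_1)'\bigr),
$$
which is non-zero at $x_0$. Hence $k=1$ and $p([\eta_1,\eta_2])(x_0)\neq0$. But
$[\eta_1,\eta_2]$ is divisible by $(x-x_0)^{2l}$, so $l=0$. Thus
$\pi(a\partial+bz)=(p_1a+p_2b)\partial$. The relations $[z,xz]=0$ and
$[\partial,x\partial]=\partial$ give $p_2^2=0$ and $p_1^2=p_1$. As $I$ is
connected and $\pi\neq0$, we get $p_1=1$, as claimed.

\smallskip
\emph{Step 2: the difference of the two actions of $\Sec(V|_I)$ is a
coboundary.}
Let $\mathcal{P}$ be the space of differential operators
$C^\infty(I)\to\Sec(V|_I)$ of finite order which annihilate the constants. It is
a module under $(\eta\cdot P)f=[\eta,Pf]-P(\eta(f))$. By Step~1,
$$
\gamma(\eta)f=\{\eta,f\sigma\}-[\eta,f\sigma]
$$
defines a map $\gamma\colon\Sec(V|_I)\to\mathcal{P}$. The two Jacobi identities
show that it is a cocycle:
$\gamma([\eta_1,\eta_2])=\eta_1\cdot\gamma(\eta_2)-\eta_2\cdot\gamma(\eta_1)$.

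We use the standard weight argument (cf.\ \cite{Fuks}). The section $\partial$
acts on $\mathcal{P}$ by differentiating coefficients, hence surjectively. After
subtracting a coboundary, we can thus assume that $\gamma(\partial)=0$. Then
$\gamma([\partial,\eta])=\partial\cdot\gamma(\eta)$, so $\gamma$ has constant
coefficients. Therefore $\gamma(a\partial+bz)f$ is a finite linear combination
of the expressions
$$
a^{(k)}f^{(l)}\partial,\quad a^{(k)}f^{(l)}z\quad(k,l\geq1),\qquad
b^{(k)}f^{(l)}\partial,\quad b^{(k)}f^{(l)}z\quad(k\geq0,\ l\geq1).
$$
These are eigenvectors of the operator
$(L\gamma)(\eta)=(x\partial)\cdot\gamma(\eta)-\gamma([x\partial,\eta])$. The
eigenvalues are $-(k+l)$, $-(k+l-1)$, $-(k+l+1)$ and $-(k+l)$ respectively, and
none of them is zero. So $\gamma$ is a linear combination of the $L^n\gamma$
with $n\geq1$. But $L$ maps cocycles to coboundaries, since
$(L\gamma)(\eta)=\eta\cdot\gamma(x\partial)$. We conclude that the original
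cocycle is of the form $\gamma(\eta)=\eta\cdot P$, with $P\in\mathcal{P}$.

\smallskip
\emph{Step 3: the poles of $P$ have finite order.}
Let $\mathcal{M}$ be the space of functions on $I$ of the form $x^{-n}g$, with
$n\geq0$ and $g\in C^\infty(\R)$. Write $Px=p\,\partial+q\,z$. For $\eta$
smooth on $\R$, the section
$$
[\eta,Px]-P(\eta(x))=\gamma(\eta)x=\{\eta,x\sigma\}-\eta(x)\sigma+xD\eta
$$
extends smoothly to $\R$. For $\eta=x^2z$ it equals $-2xp\,z$, so
$p\in\mathcal{M}$. Next, let $\sum_{l=1}^Nq_l\,\partial^l$ be the $z$-component
of $P$, so that $q_1=q$. Taking $\eta=x^k\partial$, we find
$$
q'-\sum_{l=1}^Nk(k-1)\cdots(k-l+1)\,x^{-l}q_l\in\mathcal{M}
\qquad\text{for all }k\geq2 .
$$
The polynomials $1,k,k(k-1),\dots$ are linearly independent, so
$q\in\mathcal{M}$ as well.

\smallskip
\emph{Step 4: the contradiction.}
The invertible differential operator $\Phi(f\sigma+\eta)=f\sigma+\eta+Pf$ fixes
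$\Sec(E|_I)$ and $\Sec(V|_I)$. By Step~2 it satisfies
$\Phi\{\eta,\zeta\}=[\eta,\Phi\zeta]$. It therefore transforms $\{\,,\,\}$ into
a compatible extension on $I$, and this must be $[\,,\,]$ by
Proposition~\ref{unique}. In particular,
$$
\Phi\{\sigma,x\sigma\}=[\sigma,x\sigma+Px]=x\sigma+xz+D(Px),
$$
so that $\{\sigma,x\sigma\}=x\sigma+xz+D(Px)-Px$. This section is smooth on
$\R$. Its $z$-component
$$
x+(xq'-q)+(p'-2p/x)
$$
must therefore be the restriction of an element of $x^2C^\infty(\R)$. By Step~3,
$p$ and $q$ have formal Laurent expansions at $0$. The coefficient of $x$ in
$xq'-q$ and in $p'-2p/x$ is zero, whatever these expansions are. So the
coefficient of $x$ in the $z$-component is $1$, a contradiction.
\end{proof}

\section{When the Leibniz rule is automatic}

We now allow any anchor, and put $W=M\setminus\overline{U}$. The open set
$U\cup W$ is dense. Each of its two parts contributes one condition.

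Over $W$, the bracket is a field of Lie algebra structures $\mu$ on the fibres,
not necessarily locally trivial. Let $C_m$ be the centroid of $V_m$, that is,
the set of $c\in\End(V_m)$ with $c\,\mu(u,v)=\mu(cu,v)$. In local coordinates
and a local frame, an operator $S^i\partial_i+A$ is a derivation if and only if,
at each point, $S^i\in C_m$ and
\begin{equation}\label{KS}
S^i(\partial_i\mu)(u,v)+A\mu(u,v)=\mu(Au,v)+\mu(u,Av).
\end{equation}
Let $K_m$ be the space of $S=\partial_i\otimes S^i\in T_mM\otimes C_m$ for which
(\ref{KS}) has a solution $A\in\End(V_m)$ at the point $m$. A change of frame
only alters $A$, so $K_m$ is well defined. In the locally trivial case studied
in \cite{Lec}, it is all of $T_mM\otimes C_m$.

Over $U$, the relevant space is the set $Z_{\br}$ of those $z\in Z(U)$ for which
the tensor equal to $\br\otimes z$ on $U$, and to $0$ on $W$, has a smooth
extension $\Theta_z$ to $M$. We attach to such a $z$ a class in the deformation
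cohomology $H^2_{\rm def}(V)$ of Crainic and Moerdijk \cite{CM}. Recall that its
1-cochains are the first-order operators with scalar symbol. Its 2-cochains are
the skew-symmetric bilinear maps $c$ on $\Sec(V)$ with
$c(\eta,f\kappa)=fc(\eta,\kappa)+s(\eta)(f)\kappa$ for some bundle map
$s\colon V\to TM$. The differential is that of Chevalley and Eilenberg; in
degree one,
$$
\delta Q(\eta,\kappa)=[Q\eta,\kappa]+[\eta,Q\kappa]-Q[\eta,\kappa].
$$

Choose any first-order operator $Q$ with symbol $\Theta_z$, and a positive
density on $M$. On $U\cup W$, the operator $Q$ differs by a bundle map $A$ from
the derivation which equals $\eta\mapsto\dv(\br(\eta))z$ on $U$ and $0$ on $W$.
There we have $\delta Q=\delta A$, a 2-cochain with $s=\br\circ A=\br\circ Q$.
By density, $\delta Q$ is a 2-cochain on $M$, and it is closed. Its class does
not depend on $Q$, so we obtain a linear map
$$
\ob\colon Z_{\br}\longrightarrow H^2_{\rm def}(V).
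$$
By construction, $\ob(z)=0$ if and only if there is a first-order derivation
whose symbol is the sum of $\Theta_z$ and a scalar symbol.

\begin{thm}\label{auto}
Let $V$ be any Lie algebroid of rank $r\geq2$. Every local Lie algebra structure
on $E$ over $V$ is an affine Lie algebroid if and only if
\begin{enumerate}
\item[(a)] the map $\ob$ is injective, and
\item[(b)] $K_m\subset T_mM\otimes\Id$ for all $m$ in a dense subset of $W$.
\end{enumerate}
For $r=1$, the necessary and sufficient condition is that $U$ be dense.
\end{thm}
\begin{proof}
The property in question means that every local derivation is of first order
with scalar symbol. Let $r\geq2$. If $\ob(z)=0$ with $z\neq0$, there is a
derivation with non-scalar symbol, because $\Theta_z$ is non-zero and traceless.

If (b) fails, there is a non-empty open subset of $W$ at each point of which
$K_m$ contains a non-scalar element. The conditions on $(S,A)$ form a
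homogeneous linear system with smooth coefficients, and this has constant rank
on a smaller open set. It thus has a smooth solution with compact support in
$W$, for which $S$ is non-scalar somewhere. Extending $S^i\partial_i+A$ by zero
gives a derivation with non-scalar symbol. So both conditions are necessary.

Assume now (a) and (b), and let $D$ be a local derivation. Suppose that it has
order $k\geq2$ on some open subset of $W$, with principal symbol $P\neq0$. The
terms of degree $k$ in the derivation identity give
$$
P(\xi+\theta)\mu(u,v)=\mu(P(\xi)u,v)+\mu(u,P(\theta)v).
$$
Taking $\theta=0$ shows that $P(\xi)$ lies in the centroid. Taking $\theta=\xi$
then shows that $(2^k-2)P(\xi)\mu=0$. So $P(\xi)$ annihilates brackets and has
central image. On a smaller open set, its columns and rows provide a nowhere
zero central section $c$, and a nowhere zero section $\alpha$ of $V^*$ which
vanishes on brackets. Then $\eta\mapsto\partial_1(\alpha(\eta))\,c$ is a
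derivation on that set. Its symbol has rank one, and so is nowhere scalar. This
contradicts (b).

Hence $D$ has order at most one on $W$, and by (b) its symbol there is scalar.
On $U$ it satisfies (\ref{twist}) for some $z\in Z(U)$. By density, $D$ has
order at most one on $M$, and the traceless part of its symbol is $\Theta_z$.
Thus $z\in Z_{\br}$ and $\ob(z)=0$, so that $z=0$ by (a).

Finally, let $r=1$. Then $\br$ is injective over $U$, so $Z(U)=0$, and
Theorem~\ref{anchor} applies if $U$ is dense. If it is not, the bracket vanishes
on $W$, and any second-order operator with compact support in $W$ is a
derivation.
\end{proof}

For the usual classes of singular Lie algebroids, the cohomology can be
eliminated from this criterion.

\begin{prop}\label{obzero}
If $V$ is the algebroid of a Lie algebra action, the cotangent algebroid of a
Poisson manifold, or a real-analytic Lie algebroid, then $\ob=0$. In these
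cases, condition {\rm(a)} says that $Z_{\br}=0$.
\end{prop}
\begin{proof}
Let $z\in Z_{\br}$. In the first two cases, use a frame $e_a$ consisting of
constant sections or of coordinate differentials, respectively, and put
$\gamma(e_a)=\dv\br(e_a)$. This defines a closed 1-form $\gamma$ on $V$; in the
Poisson case it is the modular vector field \cite{Wein}. We have
$\dv\br(\eta)-\gamma(\eta)=\rho^i_a\,\partial_i\eta^a$, where the $\rho^i_a$ are
the components of $\br$. The derivation which equals
$\rho^i_a\,\partial_i\eta^a\,z$ on $U$ and $0$ on $W$ therefore extends smoothly
to $M$, with symbol $\Theta_z$.

In the analytic case we may assume that $M$ is connected and $\br\neq0$, so that
$U$ is dense. Near each point, write $\br=\varphi\br'$, where $\varphi$ is a
greatest common divisor of the components of $\br$. The components $a_k$ of
$\br'$ are coprime also at nearby points, so two such functions $\varphi$ differ
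on their common domain by a nowhere zero analytic factor. A partition of unity
now gives a positive density $\nu$ on $U$ which, near each point of $M$, has the
form $\nu_0/|\varphi|$ with $\nu_0$ smooth and positive. Then
$$
\dv_\nu(\br(\eta))\,z=\dv_{\nu_0}(\br'(\eta))\,\varphi z ,
$$
and it suffices to show that $\varphi z$ extends smoothly. The sections
$a_k\varphi z$ have smooth extensions $u_k$, which satisfy $a_lu_k=a_ku_l$. The
ring of smooth germs is flat over the ring of analytic germs
\cite[Chapter~VI]{Mal}, so the smooth solutions of this system are generated by
the analytic ones. By unique factorisation, the latter are multiples of $(a_k)$.
Hence $u_k=a_kw$ with $w$ smooth, and $w$ extends $\varphi z$.
\end{proof}

\section{Examples}

\paragraph{Generically injective anchors}
If $\br$ is injective on a dense set, then $Z(U)=0$. By Theorem~\ref{anchor},
every Lie algebra structure on $E$ over $V$ is an affine Lie algebroid, with no
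assumption of locality. This covers first-jet bundles and involutive affine
distributions, in agreement with \cite{Takens,Kanie}. It also covers singular
cases, such as the cotangent algebroid of a generically symplectic Poisson
structure.

\paragraph{Anchors without zeros}
Let $U=M$ and fix a positive density. If a structure has central section $z$,
the derivations $\eta\mapsto D_\sigma\eta-\dv(\br(\eta))z$ satisfy (\ref{leib}).
Lie algebra structures on $E$ over $V$ thus correspond bijectively to pairs
consisting of an affine Lie algebroid structure over $V$ and an element of
$Z(M)$. For $V=TM\times\R$, with $z=(0,1)$ and the derivation
$D_\sigma(Y,b)=(0,\dv Y)$ of \cite{GP}, the extension is given by
$$
[Y+bz,f\sigma]=Y(f)\,\sigma-f\dv(Y)\,z,\qquad [f\sigma,g\sigma]=0 .
$$

\paragraph{Poisson manifolds with a Casimir function}
Let $E=V=T^*M$ for a Poisson manifold $(M,\Lambda)$. If $Y$ is an infinitesimal
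symmetry and $C$ a Casimir function, then
$$
D_\alpha\beta=\mathcal{L}_Y\beta+[\alpha,\beta]+\dv(\Lambda(\beta))\,dC
$$
defines a Lie algebra structure, which for $C=0$ is an example of \cite{MMS}. It
satisfies (\ref{twistE}) with $z=dC$, and extends by Proposition~\ref{exist}.
For $M=\mathfrak{so}(3)^*$, the derivative of the anchor at the origin has rank
three, so every local structure extends by Corollary~\ref{nozeros}.

In general, $V$ is abelian over $W$, so for $\dim M\geq2$ condition (b) says
that $W$ is empty. By Theorem~\ref{auto} and Proposition~\ref{obzero}, the
Leibniz rule is automatic for local structures exactly when $U$ is dense and
$Z_{\br}=0$. Here $Z(U)$ consists of the 1-forms on $U$ which annihilate all
Hamiltonian vector fields and are invariant under them.

\paragraph{The role of locality}
A single zero of the anchor can destroy automatic locality. On $M=\R$, let
$\br(e_1)=x\partial$, $\br(e_2)=0$ and $[e_1,e_2]=0$. Then
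$Ae_1+Be_2\mapsto A(0)\,e_2$ is a non-local derivation. Locality of the
extension is also needed in Proposition~\ref{unique}, even when $U=M$. For
$V=TS^1\times\R$ and $D_\sigma=0$, one can add the non-local term
$(\oint f\,dg)\,(0,1)$ to $[f\sigma,g\sigma]$ without affecting (\ref{compat})
or the Jacobi identity.

\paragraph{The role of density}
Let $V=\R\times\R$ over $M=\R$, with zero bracket and anchor, and take
$D=D_\sigma=\partial^2$. In a compatible extension, the Jacobi identity for
$\sigma$, $x\sigma$ and $\eta$ would give
$D(xD\eta)-xD^2\eta=j([\sigma,x\sigma])\,D\eta$. This is impossible, since the
left-hand side is $2\eta'''$.

\section{Final comments}

The extension (\ref{bracket}) retains the cocycle property by which affine Lie
algebroids are characterised in \cite[Theorem~3]{MMS}. Indeed,
$$
j([\zeta_1,\zeta_2])=\trho(\zeta_1)(j(\zeta_2))-\trho(\zeta_2)(j(\zeta_1)).
$$
What is lost when $z\neq0$ is the linear Poisson structure on the dual of $\tE$,
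since this requires the unmodified Leibniz rule. Theorem~\ref{auto} thus
describes the model algebroids $V$ for which every local bracket on $E$ falls
within the Lagrangian and Hamiltonian formalism of \cite{MMS}.

Two questions are not settled here. When the anchor of $V$ vanishes on an open
set, Proposition~\ref{exist} is a sufficient condition for a compatible
extension to exist, but we have no necessary and sufficient one. And when
$\rho(\sigma)\otimes z$ is singular, Theorem~\ref{counter} shows that there may
be no extension at all, but we have no general criterion for the existence of a
non-compatible one.

\end{document}
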